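\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ac}{^{\rm ac}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Composite places via Noether normalization]{Density of Composite Places in Function Fields via Noether Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker, Kuhlmann and Kuhlmann proved that every place of an algebraic function field $F|K$ can be
approximated by compositions $\wp'\circ\lambda$, where $\lambda$ is a place of $F$ over $K$ whose
residue field is finite over $K$ and whose value group is prescribed up to finite index. We give a
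short proof of their theorem from Noether normalization and the conjugacy of prime ideals in normal
extensions. It needs neither model theory nor henselizations. One construction covers trivial and
nontrivial places of $K$, and all orderings of the value group.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main theorem on composite places}
\mbox{ }\sn
Kuhlmann and Prestel \cite{KP} used the Ax--Kochen--Ershov Theorem to replace an arbitrary place of
a function field of characteristic $0$ by a well-behaved one, while preserving finitely many given
data. Kuhlmann \cite{K} extended this to all characteristics by means of the model theory of tame
fields. Building on these papers, Becker, Kuhlmann and Kuhlmann \cite{BKK} showed that the new place
can be taken to factor through a finite extension of the base field. The purpose of this note is to
derive their theorem from basic commutative algebra.

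The notation is that of \cite{BKK}. A \textbf{function field} $F|K$ is a finitely generated field
extension of positive transcendence degree. A place $\xi$ of $F$ has valuation ring $\cO_\xi$,
maximal ideal $\cM_\xi$ and residue field $F\xi$. Its valuation $v_\xi$ is determined up to
equivalence, and so its value group $v_\xi F$ is determined up to order isomorphism. For a place
$\wp$ of $K$, we write $S(F|K;\wp)$ for the set of places of $F$ with restriction $\wp$ to $K$. If
$\wp$ is the identity, we write $S(F|K)$.

\begin{theorem}\label{main}
Let $F|K$ be a function field of transcendence degree $s$, let $\wp$ be a place of $K$, and let
$\xi\in S(F|K;\wp)$ and $a_1,\ldots,a_m\in F^\times$. Let $\Gamma$ be the group $\Z^r$, where
$1\leq r\leq s$, equipped with any ordering. Then there exist $\lambda\in S(F|K)$ and an extension
$\wp'$ of $\wp$ to $F\lambda$ with the following properties, where $\xi':=\wp'\circ\lambda$:
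\begin{enumerate}
\item[(a)] $F\lambda|K$ is finite,
\item[(b)] $v_\lambda F$ is a subgroup of finite index in $\Gamma$,
\item[(c)] $a_i\in\cO_\xi$ implies $\lambda(a_i)\in\cO_{\wp'}$, that is, $a_i\in\cO_{\xi'}$,
\item[(d)] $a_i\in\cM_\xi$ implies $\lambda(a_i)\in\cM_{\wp'}$, that is, $a_i\in\cM_{\xi'}$,
\item[(e)] $\xi(a_i)\in K\wp$ implies $\xi'(a_i)=\xi(a_i)$.
\end{enumerate}
If $\wp$ is nontrivial or $\xi$ is trivial, then one can achieve at the same time that
\begin{enumerate}
\item[(f)] $\lambda(a_i)\neq 0,\infty$ for all $i$.
\end{enumerate}
In the remaining case, there is also a choice of $\lambda$ and $\wp'$ satisfying (a), (b), (c)
and (f).
\end{theorem}

This is \cite[Theorem~1.1]{BKK} with one hypothesis removed: there, $\Gamma$ has to be a
lexicographic product $\Gamma'\times\Z$ when $s>1$, $\wp$ is trivial and $\xi$ is nontrivial. For
trivial $\wp$, density with arbitrary orderings is already provided by \cite[Theorem~9]{K}. So our
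contribution is the proof rather than the statement. The proof also gives the part of
\cite[Proposition~1.6]{BKK} that concerns this theorem:

\begin{proposition}\label{many}
Each of the three conclusions of Theorem~\ref{main} holds for infinitely many nonequivalent places
$\lambda$ and $\xi'$, except possibly when $s=1$, $\wp$ is trivial, $\xi$ is nontrivial, and (d)
and (e) are required.
\end{proposition}

The variants under additional hypotheses in \cite[1.2--1.4]{BKK}, among them the one for ordered
fields, are separate results and are not treated here.

\smallskip
The proof in \cite{BKK} first finds a suitable simple point on a hypersurface model of
$K\ac.F$, using Robinson's theorem \cite{R} that the theory of algebraically closed nontrivially
valued fields is model complete. It then builds a valued field with the help of a theorem of
Blaszczok and Kuhlmann \cite{BK} on immediate extensions, and embeds $F$ in the henselization of
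that field. As Robinson's theorem does not apply to trivial $\wp$, that case needs further
constructions, one of them over an auxiliary base field $K(x)$.

We instead choose a transcendence basis $t_1,\ldots,t_s$ such that the elements $a_i\in\cO_\xi$
become integral over $\cO_\wp[t_1,\ldots,t_s]$ after multiplication by a unit. For a polynomial
ring, the approximation problem is solved by lifting one residue for each variable. We extend the
resulting place in any way to a normal extension containing $F$, and correct it by an automorphism.
No simple point is needed, so separability plays no role, and trivial $\wp$ is covered by the same
argument.

The ingredients are classical. Lifting points over a valuation ring by means of normalization and
going-down is a known method; compare the treatment of specializations in
\cite[Chapter~II, \S8]{Mu}. Lemma~\ref{norm} is an elementary affine form of projective Noether
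normalization over a base, for which see \cite[Section~8]{GLL}; see also \cite{N} for algebras over
valuation rings. The use of algebraically independent power series in Lemma~\ref{point} goes back
to \cite{MS}. From \cite{KP,BKK} we keep the substitution $t_j\mapsto c_j+z_j$, the way (e) is
reduced to (d), and the way (f) produces infinitely many places. The saving comes from applying
conjugacy, the fact behind going-down, directly to the composite place. This lifts the point and
produces $\lambda$ in a single step.

\subsection{Application to the patch topology}
\mbox{ }\sn
The \textbf{patch topology} of $S(F|K;\wp)$ is generated by the sets $\{\xi\mid a\in\cO_\xi\}$ and
$\{\xi\mid a\in\cM_\xi\}$ for $a\in F$. By (c) and (d), the place $\xi'$ can be found in any given
neighbourhood of $\xi$. Together with Proposition~\ref{many}, this yields the density statement of
\cite[Corollary~1.8]{BKK} for this topology:

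\begin{corollary}
Each nonempty patch open subset of $S(F|K;\wp)$ contains a place $\wp'\circ\lambda$, where
$\lambda\in S(F|K)$ satisfies (a) and (b). If $s>1$ or $\wp$ is nontrivial, then it contains
infinitely many nonequivalent such places.
\end{corollary}

\section{Proof of Theorem~\ref{main} and Proposition~\ref{many}}
We keep the data of Theorem~\ref{main} and set $\cO=\cO_\wp$, $\cM=\cM_\wp$ and $k=K\wp$. We
abbreviate $(t_1,\ldots,t_s)$ by $t$, and likewise for other tuples.

From valuation theory we use only basic facts \cite[Chapter~VI]{Bo}. Valuation rings are integrally
closed. Places extend to algebraic extensions, and the residue field extension is then algebraic.
In a finite extension, the ramification index, the residue degree and the number of extensions of a
valuation ring are finite.

We also use graded Noether normalization over a field \cite[Theorem~1.5.17]{BH}: \emph{a finitely
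generated graded $k$-algebra $\bigoplus_{\nu\geq 0}R_\nu$ with $R_0=k$ is a finite module over a
subalgebra generated by algebraically independent homogeneous elements of positive degree.} After
raising these elements to suitable powers, we may assume that they all have the same degree.

\begin{lemma}\label{norm}
For any $x_1,\ldots,x_n\in\cO_\xi$ there are a transcendence basis $t_1,\ldots,t_s\in\cO_\xi$ of
$F|K$ and a unit $u$ of $\cO_\xi$ such that $u,ux_1,\ldots,ux_n$ are integral over $\cO[t]$.
\end{lemma}

\begin{proof}
By adding generators of $F|K$ or their inverses to the list, we may assume that
$F=K(x_1,\ldots,x_n)$. Take an indeterminate $T$ and consider the ring
\[
R\>:=\>\cO[T,x_1T,\ldots,x_nT]\>\subseteq\>\cO_\xi[T],
\]
graded by the degree in $T$. Its quotient field is $F(T)$, each $R_\nu$ is a finite $\cO$-module,
and $R_0=\cO$. Noether normalization of $R/\cM R$ gives elements $y_0,\ldots,y_\ell\in R_d$, for
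some $d>0$, whose images $\bar y_j$ are algebraically independent over $k$ and such that $R/\cM R$
is a finite $k[\bar y]$-module.

Lift finitely many homogeneous generators of this module to homogeneous elements of $R$, and let
$R'$ be their $\cO[y]$-span. Then $R_\nu=R'_\nu+\cM R_\nu$ for all $\nu$, so $R=R'$ by Nakayama's
Lemma. Thus $R$ is integral over $\cO[y]$. The $y_j$ are algebraically independent over $K$, since
a nontrivial relation, divided by a coefficient of least value, would reduce to a nontrivial
relation among the $\bar y_j$. Hence they form a transcendence basis of $F(T)|K$, and $\ell=s$.

Write $y_j=b_jT^d$ with $0\neq b_j\in\cO_\xi$, numbered so that $v_\xi b_0$ is minimal. Set
\[
t_j:=b_j/b_0\in\cO_\xi\quad(1\leq j\leq s),\qquad u:=1/b_0 .
\]
The $F$-algebra homomorphism $F[T^d]\to F$ given by $T^d\mapsto u$ maps $\cO[y]$ onto $\cO[t]$. The
elements $T^d$ and $x_iT^d$ lie in $R$ and so are integral over $\cO[y]$. Hence their images $u$
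and $ux_i$ are integral over $\cO[t]$. In particular, $u\in\cO_\xi$, and $u$ is a unit because
$b_0\in\cO_\xi$. Finally, all $x_i$ are algebraic over $K(t)$, so $t$ is a transcendence basis of
$F|K$.
\end{proof}

The next lemma supplies the value group.

\begin{lemma}\label{point}
Let $L(t)$ be a rational function field in $s$ variables over a field $L$, and let $c\in L^s$. Then
there is $\mu\in S(L(t)|L)$ with residue field $L$ and value group $\Gamma$ such that
$\mu(t_j)=c_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $L_0$ be the prime field of $L$, and consider the power series fields
$L_0((\Gamma))\subseteq L((\Gamma))$. Choose a basis $\alpha_1,\ldots,\alpha_r$ of $\Gamma$
consisting of positive elements. The monomials $z_j:=X^{\alpha_j}$, $1\leq j\leq r$, are
algebraically independent over $L_0$. The set $z_1L_0[[z_1]]$ is uncountable, while only countably
many of its elements are algebraic over a given countable subfield. So we can pick
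$z_{r+1},\ldots,z_s$ from it such that $z_1,\ldots,z_s$ are algebraically independent over $L_0$.

They remain so over $L$. Indeed, suppose that $g(z)=0$ for a polynomial $g$ over $L$. Write
$g=\sum_i w_ig_i$ with polynomials $g_i$ over $L_0$ and $L_0$-linearly independent $w_i\in L$.
Comparing coefficients of the power series gives $g_i(z)=0$ for all $i$, whence $g=0$.

Thus $t_j\mapsto c_j+z_j$ defines an $L$-embedding of $L(t)$ in $L((\Gamma))$. Its image contains
all $X^{\alpha_j}$, and every $z_j$ has positive value. Hence the canonical place of $L((\Gamma))$
induces the required place $\mu$.
\end{proof}

The last lemma is the usual conjugacy theorem \cite[Theorem~9.3]{Ma}. We recall its proof.

\begin{lemma}\label{conj}
Let $P$ be an integrally closed domain with quotient field $E$, and let $D$ be its integral closure
in a finite normal extension $N|E$. If $\fq,\fq'$ are prime ideals of $D$ with
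$\fq\cap P=\fq'\cap P$, then $\sigma\fq=\fq'$ for some $\sigma\in\Aut(N|E)$.
\end{lemma}

\begin{proof}
The norm of any $x\in\fq'$ lies in $\fq'\cap P\subseteq\fq$ and is a product of conjugates of $x$.
Hence $\fq'\subseteq\bigcup_\sigma\sigma\fq$, and by prime avoidance, $\fq'\subseteq\sigma\fq$ for
some $\sigma$. Both ideals lie over the same prime of $P$ and $D$ is integral over $P$, so they are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x_1,\ldots,x_n$ be those $a_i$ that lie in $\cO_\xi$, and take $t$ and $u$ from
Lemma~\ref{norm}. We obtain rings
\[
P:=\cO[t]\>\subseteq\> B:=P[u,ux_1,\ldots,ux_n]\>\subseteq\> A:=B[1/u]\>\subseteq\>\cO_\xi ,
\]
where $B$ is integral over $P$ and $A$ contains $x_1,\ldots,x_n$. The ring $P$ is integrally
closed, being a polynomial ring over an integrally closed domain. Let $0\neq h\in K[t]$ be a common
denominator for the coefficients of the minimal polynomials over $K(t)$ of
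$a_1^{\pm1},\ldots,a_m^{\pm1}$. These $2m$ elements are then integral over $K[t,1/h]$.

Fix algebraic closures $K\ac\subseteq F\ac$ and an extension $\tilde\wp$ of $\wp$ to $K\ac$. Its
residue field $k\ac$ is an algebraic closure of $k$. The place $\wp'$ will always be the
restriction of $\tilde\wp$ to $F\lambda$. As $\xi(A)$ is a nonzero finitely generated $k$-algebra,
Hilbert's Nullstellensatz gives a $k$-homomorphism $\xi(A)\to k\ac$. Composing it with $\xi$, we
get a ring homomorphism
\[
\varphi:A\to k\ac\quad\mbox{with}\quad\varphi|_{\cO}=\wp|_{\cO}\quad\mbox{and}\quad
A\cap\cM_\xi\subseteq\ker\varphi .
\]
For $1\leq j\leq s$, let $C_j\subseteq K\ac$ be the preimage of $\varphi(t_j)$ under $\tilde\wp$.
It is a coset of $\cM_{\tilde\wp}$. Set $C:=C_1\times\cdots\times C_s$.

\mn
{\bf Part I: The places attached to a point.}
Take any $c\in(K\ac)^s$ and set $L=K(c)$. Let $N\subseteq F\ac$ be a finite normal extension of
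$K(t)$ containing $F$ and $L$. As $L|K$ is finite, $t$ is still algebraically independent over $L$.
Extend the place $\mu$ of Lemma~\ref{point} from $L(t)$ to a place $\mu:N\to K\ac\cup\{\infty\}$.
For any $\sigma\in\Aut(N|K(t))$, the place
\[
\lambda\>:=\>(\mu\circ\sigma)|_F
\]
lies in $S(F|K)$ and sends $t$ to $c$. We claim that it satisfies (a) and (b), and also (f) if
$h(c)\neq0$.

Since $N|L(t)$ is finite, so are $N\mu|L$ and $e:=(v_\mu N:\Gamma)$. The former gives (a). The
group $v_\mu(\sigma F)$ has finite index in $v_\mu N$ because $N|\sigma F$ is finite. Moreover,
$e\Gamma\subseteq e\,v_\mu N\subseteq\Gamma$, and $\Gamma/e\Gamma$ is finite. So the valuation
$v_\lambda(a):=e\,v_\mu(\sigma a)$, which belongs to the place $\lambda$, satisfies (b). If
$h(c)\neq0$, then $\cO_\lambda$ contains $K[t,1/h]$ and therefore all $a_i^{\pm1}$. This is (f).

\mn
{\bf Part II: If $c\in C$, then (c), (d) and (e) hold for a suitable $\sigma$.}
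The place $\eta:=\tilde\wp\circ\mu$ of $N$ extends $\wp$ and sends $t_j$ to
$\tilde\wp(c_j)=\varphi(t_j)$. So it agrees with $\varphi$ on $P$, and it is finite on the integral
closure $D$ of $P$ in $N$. Set $\fq':=D\cap\cM_\eta$. Since $D$ is an integral extension of $B$, it
has a prime ideal $\fq$ lying over $B\cap\ker\varphi$. Both $\fq$ and $\fq'$ lie over
$P\cap\ker\varphi$. By Lemma~\ref{conj}, we can choose $\sigma$ with $\sigma\fq=\fq'$.

For this $\sigma$, the place $\xi'=(\eta\circ\sigma)|_F$ is finite on $B$, and for $b\in B$ we have
\[
\xi'(b)=0\;\Longleftrightarrow\;\sigma b\in\fq'\;\Longleftrightarrow\;b\in\fq
\;\Longleftrightarrow\;\varphi(b)=0 .
\]
As $u$ is a unit of $A$, we have $\varphi(u)\neq0$ and thus $\xi'(u)\neq0$. Consequently, $\xi'$ is
finite on $A=B[1/u]$ and has the same kernel there as $\varphi$. In particular,
\[
A\subseteq\cO_{\xi'}\quad\mbox{and}\quad A\cap\cM_\xi\subseteq\cM_{\xi'} .
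\]
This proves (c) and (d). If $\xi(a_i)=\wp(a')$ with $a'\in\cO$, then $a_i-a'\in A\cap\cM_\xi$, so
$\xi'(a_i)=\xi'(a')=\wp(a')=\xi(a_i)$. This proves (e).

\mn
{\bf Part III: The choice of the point.}
By Parts I and II, any point of the nonempty set $C$ yields (a)--(e). If $\wp$ is nontrivial, then
all $C_j$ are infinite. Hence some $c\in C$ has $h(c)\neq0$, and this point yields (a)--(f).

If $\wp$ is trivial, take any $c\in(K\ac)^s$ with $h(c)\neq0$. Part I gives (a), (b) and (f), and
(c) follows from (f) because $\wp'$ is trivial. If $\xi$ is trivial as well, then the same choice
satisfies (d) and (e): no $a_i$ lies in $\cM_\xi=\{0\}$, and $\xi(a_i)\in K\wp$ forces $a_i$ to lie
in $K$, where $\xi$ and $\xi'$ agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
By (a), every element of $F\lambda$ becomes integral over $\cO$ after multiplication by a suitable
nonzero element of $\cO$. Hence $\cO_\lambda=K\cdot\cO_{\xi'}$, and it suffices to find infinitely
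many nonequivalent $\lambda$.

Suppose first that (f) can be realized along with the required assertions. Given finitely many
solutions $\lambda$, which are nontrivial by (b), add a nonzero element of each $\cM_\lambda$ to the
list of the $a_i$. A solution for the longer list that satisfies (f) is equivalent to none of them.

It remains to treat (a)--(e) for $s>1$. Fix $c\in C$. In the proof of Lemma~\ref{point} we may
replace $z_2$ by $z_1^\nu(1+z_2)$ for any $\nu\geq1$, since this element has positive value and the
field $L(z)$ is unchanged. The resulting places $\mu$ of $L(t)$ satisfy
$v_\mu(t_2-c_2)=\nu\,v_\mu(t_1-c_1)>0$, so they are pairwise nonequivalent. As $L(t)|K(t)$ is
finite, they have infinitely many nonequivalent restrictions to $K(t)$. Since $\lambda$ agrees with
$\mu$ on $K(t)$, the assertion follows.
\end{proof}

\end{document}
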